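# A short proof of the continuum limit of total variation on point clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** García Trillos and Slepčev proved that the total variation on a random geometric graph Γ-converges almost surely, in the $TL^1$ metric, to a weighted total variation. We give a short proof of the full theorem. A histogram turns the graph energy exactly into a weighted integral of difference quotients. The lower bound follows from a test function and Fatou's lemma, and the upper bound from dominated convergence. The proof needs no matching theorem, intermediate nonlocal Γ-limit, slicing, or reduction to special kernels or densities. The same formula gives the compactness theorem without an extension operator.

## 1. Statement and background

Let $D\subset\mathbb R^d$, $d\ge2$, be bounded and open with Lipschitz boundary. Let $\rho$ be a continuous probability density on $D$ with $0<m\le\rho\le M$, extended by zero outside $D$. Let $X_1,X_2,\dots$ be independent with law $\nu=\rho\,dx$, and put $\nu_n=\frac1n\sum_{i\le n}\delta_{X_i}$.

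The kernel is $\eta(h)=\boldsymbol\eta(|h|)$, where $\boldsymbol\eta:[0,\infty)\to[0,\infty)$ satisfies:

- **(K1)** $\boldsymbol\eta(0)>0$ and $\boldsymbol\eta$ is continuous at $0$;
- **(K2)** $\boldsymbol\eta$ is non-increasing;
- **(K3)** $\int_0^\infty\boldsymbol\eta(r)r^d\,dr<\infty$.

Put $\sigma=\int\eta(h)|h_1|\,dh\in(0,\infty)$. By rotation invariance,
$$\int\eta(h)\,|h\cdot\xi|\,dh=\sigma|\xi|\qquad(\xi\in\mathbb R^d).\tag{1}$$

Given length scales $\varepsilon_n>0$, a function $v$ on $\{X_1,\dots,X_n\}$, and $u\in L^1(D)$, define
$$G_n(v)=\frac1{n^2\varepsilon_n^{d+1}}\sum_{i,j\le n}\eta\Big(\frac{X_i-X_j}{\varepsilon_n}\Big)|v(X_i)-v(X_j)|,$$
$$TV(u;\rho^2)=\sup\Big\{\int_Du\operatorname{div}\phi\,dx:\ \phi\in C_c^\infty(D;\mathbb R^d),\ |\phi|\le\rho^2\Big\}.$$
The $TL^1$ distance between $(\nu_n,v)$ and $(\nu,u)$ is
$$\mathsf d_n(v,u)=\inf_\pi\int\big(|x-y|+|v(x)-u(y)|\big)\,d\pi(x,y),$$
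where $\pi$ ranges over couplings of $\nu_n$ and $\nu$. Omitting the second summand gives the Wasserstein distance $W_1(\nu_n,\nu)$.

**Theorem 1 (Γ-convergence).** *Suppose $\varepsilon_n\to0$ and $n\varepsilon_n^d/\log n\to\infty$. With probability one, the following hold for every $u\in L^1(D)$.*

*(a) If $\mathsf d_n(u_n,u)\to0$, then $\liminf_nG_n(u_n)\ge\sigma\,TV(u;\rho^2)$.*

*(b) There are $u_n$ with $\mathsf d_n(u_n,u)\to0$ and $\limsup_nG_n(u_n)\le\sigma\,TV(u;\rho^2)$.*

This contains the main theorem of García Trillos and Slepčev [1, Theorem 1.1]. They also assume that $D$ is connected and, when $d=2$, that $n\varepsilon_n^2/(\log n)^{3/2}\to\infty$.

### Previous proofs

The proof in [1] has four main parts.

1. It uses an $\infty$-transportation bound between $\nu_n$ and $\nu$ from [2], which extends the matching theorems of Leighton–Shor and Shor–Yukich.
2. It characterizes $TL^1$ convergence through transport maps, by composing transport plans [1, §3].
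3. It proves Γ-convergence of an intermediate nonlocal functional [1, §4]. The lower bound follows Ponce [3] and uses mollification, Jensen's inequality and Taylor expansion. The upper bound follows Alberti and Bellettini [4] and uses a $BV$ extension. Both bounds are proved first for Lipschitz densities, then for continuous ones.
4. It compares the graph and nonlocal functionals for four successively larger classes of kernels [1, §5].

Müller and Penrose [5], studying Cheeger cuts and bisections, replaced part 1 by counting points in boxes. This gave the condition $n\varepsilon_n^d/\log n\to\infty$ in dimension two as well. They quote part 3 from [1].

Caroccia, Chambolle and Slepčev [6] simplified this idea by transporting to $\nu_n$ a density close to $\rho$, instead of $\rho$ itself. They point out that this applies to total variation. Their construction, followed by parts 2–4, is the simplest route to Theorem 1 that I know in the literature.

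Among later works, the quantitative results of [7], for the indicator kernel and uniform density on a closed manifold, also pass through the nonlocal functional. The treatment of symmetric total variation in [8] uses a reduction to step kernels and one-dimensional slicing.

### What is new

The contribution is the proof. We keep the binning idea of [5, 6], to which the improved planar range is due. We remove parts 3 and 4 entirely, and replace part 2 by two triangle inequalities.

The mollification argument of [1] needs an almost translation-invariant weight, which is why the density and kernel are first reduced to special cases there. We instead keep the exact, discontinuous weight of the graph energy. We bound it below by a smooth test function and only then move the difference quotient onto that function. This requires nothing of the weight except locally uniform convergence.

The individual devices are classical. Moving a difference quotient onto a test function is the usual way to characterize Sobolev and $BV$ functions by translations. Treating one increment at a time and applying Fatou's lemma is familiar from Gobbino [9]. Here they are applied directly to the graph energy.

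## 2. Three textbook facts

Beyond basic measure theory, Theorem 1 uses only the following.

**(F1) Bernstein's inequality** [10, Chapter 2]. If $N$ is binomial with parameters $n,p$, and $s>0$, then
$$\mathbb P(|N-np|\ge s)\le2\exp\big(-s^2/(2np+s)\big).$$

**(F2) Riesz duality** [11, §1.8]. Let $g$ be continuous on $D$ and bounded between positive constants. For an $\mathbb R^k$-valued distribution $S$ on $D$, put
$$\|S\|_g=\sup\{\langle S,\phi\rangle:\ \phi\in C_c^\infty(D;\mathbb R^k),\ |\phi|\le g\}.$$
Then $\|S\|_g<\infty$ exactly when $S$ is a finite measure. In that case $S=\theta|S|$ with $|\theta|=1$, and $\|S\|_g=\int g\,d|S|$.

The weighted formula is the usual one applied to $gS$. Smooth test functions suffice because $g$ is continuous and positive. Writing $\nabla u$ for the distributional gradient, we have $TV(u;\rho^2)=\|\nabla u\|_{\rho^2}$.

**(F3) Smooth approximation** [11, §5.2.2 and §4.2.1]. If $u\in BV(D)$, there are $f_k\in C_c^\infty(\mathbb R^d)$ with $f_k\to u$ in $L^1(D)$ and $\int_D|\nabla f_k|\,dx\to|\nabla u|(D)$.

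This unweighted statement combines smooth approximation in $BV(D)$ with the density of $C^\infty(\overline D)$ in $W^{1,1}(D)$.

## 3. Proof of Theorem 1

### Step 1. The histogram

For $n\ge2$, let $r_n$ be the geometric mean of $\varepsilon_n$ and $(\log n/n)^{1/d}$. Then $r_n/\varepsilon_n\to0$ and $nr_n^d/\log n\to\infty$. Tile $\mathbb R^d$ by a grid of half-open cubes $Q$ of diameter $r_n$, and set
$$\rho_n=\nu_n(Q)/|Q|\quad\text{on }Q.$$
For fixed $t>0$ and large $n$, (F1) gives
$$\mathbb P\big(|\nu_n(Q)-\nu(Q)|\ge t|Q|\big)\le2\exp\Big(-\frac{n|Q|t^2}{2M+t}\Big)\le n^{-3}.$$
Only $O(n)$ cubes meet $D$. A union bound and the Borel–Cantelli lemma, applied for $t=1,\frac12,\frac13,\dots$, show that almost surely
$$\sup_Q\frac{|\nu_n(Q)-\nu(Q)|}{|Q|}\longrightarrow0.\tag{2}$$

Fix a sample in $D$ satisfying (2). **The rest of the paper is deterministic.**

By (2), the $\rho_n$ are uniformly bounded and converge to $\rho$ locally uniformly on $\mathbb R^d\setminus\partial D$. They vanish at distance greater than $r_n$ from $D$. Since $|\partial D|=0$, they also converge to $\rho$ in $L^1(\mathbb R^d)$.

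If a cube contains $k\ge1$ sample points, cut it into $k$ equal slabs, and let $T_n$ send one slab to each point. On empty cubes let $T_n$ be the identity. Each slab has $\rho_n$-mass $1/n$, so
$$|T_n(x)-x|\le r_n,\qquad\int(v\circ T_n)\,\rho_n\,dx=\int v\,d\nu_n\tag{3}$$
for every Borel function $v$. Functions given only on the sample are extended by zero. In particular,
$$W_1(\nu_n,\nu)\le r_n+C\|\rho_n-\rho\|_{L^1}\longrightarrow0.$$

We need two inequalities for $\mathsf d_n$. Let $f\in C_c^\infty(\mathbb R^d)$ have Lipschitz constant $L$. Integrating the triangle inequality for the four numbers $v(x),f(x),f(y),u(y)$ against a coupling gives
$$\|v-f\|_{L^1(\nu_n)}\le\|u-f\|_{L^1(\nu)}+(1+L)\,\mathsf d_n(v,u),\tag{4}$$
$$\mathsf d_n(v,u)\le\|v-f\|_{L^1(\nu_n)}+\|u-f\|_{L^1(\nu)}+(1+L)\,W_1(\nu_n,\nu).\tag{5}$$

### Step 2. An exact formula

Write
$$\Delta_n^hw(x)=\frac{w(x+\varepsilon_nh)-w(x)}{\varepsilon_n}.$$
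Apply (3) to both sums in $G_n$ and substitute $y=x+\varepsilon_nh$. This gives
$$\boxed{\,G_n(v)=\int_{\mathbb R^d}\int_{\mathbb R^d}K_n(x,h)\,\big|\Delta_n^h(v\circ T_n)(x)\big|\,dx\,dh,\,}\tag{6}$$
where
$$K_n(x,h)=\eta\big(\Delta_n^hT_n(x)\big)\,\rho_n(x)\,\rho_n(x+\varepsilon_nh).$$

By (3), $|\Delta_n^hT_n-h|\le2r_n/\varepsilon_n\to0$. So at every continuity point $h$ of $\eta$,
$$K_n(\cdot,h)\longrightarrow\eta(h)\rho^2\quad\text{locally uniformly on }\mathbb R^d\setminus\partial D.\tag{7}$$
Almost every $h$ is such a point, since the monotone function $\boldsymbol\eta$ has at most countably many discontinuities.

### Step 3. The lower bound

Suppose $\mathsf d_n(u_n,u)\to0$, and put $w_n=u_n\circ T_n$. For $f$ as above, (3) gives
$$\int_D|w_n-u|\rho_n\,dx\le\|u_n-f\|_{L^1(\nu_n)}+Lr_n+\int_D|f-u|\rho_n\,dx.$$
By (4), the upper limit of the right side is at most $2\|u-f\|_{L^1(\nu)}$, which can be made arbitrarily small. On each compact subset of $D$, eventually $\rho_n\ge m/2$. Hence $w_n\to u$ in $L^1_{\rm loc}(D)$.

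Let $I_n(h)$ be the inner integral in (6) for $v=u_n$. Fix a continuity point $h$ of $\eta$ with $\eta(h)>0$. Take $0<\lambda<1$ and $\psi\in C_c^\infty(D)$ with $|\psi|\le\rho^2$. By (7) on the support of $\psi$, we have $K_n(\cdot,h)\ge\lambda\eta(h)|\psi|$ for large $n$. Therefore
$$I_n(h)\ \ge\ \lambda\eta(h)\int\psi\,\Delta_n^hw_n\,dx\ =\ \lambda\eta(h)\int w_n\,\Delta_n^{-h}\psi\,dx\ \longrightarrow\ -\lambda\eta(h)\int_Du\;h\cdot\nabla\psi\,dx.$$
The limit holds because $\Delta_n^{-h}\psi\to-h\cdot\nabla\psi$ uniformly, with supports eventually in a fixed compact subset of $D$. Taking the supremum over $\psi$ and $\lambda$ gives
$$\liminf_nI_n(h)\ge\eta(h)\,\|h\cdot\nabla u\|_{\rho^2}.\tag{8}$$

We may assume $\liminf_nG_n(u_n)<\infty$. By Fatou's lemma, $\liminf_nI_n(h)$ is then finite almost everywhere. By (8) and (F2), $h\cdot\nabla u$ is a finite measure for a set of $h$ of positive measure. Such a set contains a basis, so $\nabla u$ is a finite measure. Write $\nabla u=\theta|\nabla u|$ with $|\theta|=1$. Fatou's lemma, (8), Tonelli's theorem and (1) give
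$$\liminf_nG_n(u_n)\ \ge\ \int\eta(h)\int_D\rho^2\,|h\cdot\theta|\;d|\nabla u|\;dh\ =\ \sigma\int_D\rho^2\,d|\nabla u|.$$
By (F2), this is (a).

### Step 4. The upper bound

Let $f\in C_c^\infty(\mathbb R^d)$ have Lipschitz constant $L$. By (3),
$$|\Delta_n^h(f\circ T_n)-\Delta_n^hf|\le2Lr_n/\varepsilon_n.$$
Together with (7), this shows that the integrand of (6) for $v=f$ tends almost everywhere to $\eta(h)\rho(x)^2|h\cdot\nabla f(x)|$. It vanishes for $x$ outside a fixed ball. Once $2r_n\le\varepsilon_n$, it is at most
$$C\,(1+|h|)\,\boldsymbol\eta\big((|h|-1)_+\big),$$
which is integrable in $h$ by (K2) and (K3). Dominated convergence and (1) give
$$G_n(f)\longrightarrow\sigma\int_D\rho^2|\nabla f|\,dx=\sigma\,TV(f;\rho^2).\tag{9}$$

Given $u\in L^1(D)$, we choose $f_k\in C_c^\infty(\mathbb R^d)$ with
$$f_k\to u\text{ in }L^1(D),\qquad\limsup_kTV(f_k;\rho^2)\le TV(u;\rho^2).\tag{10}$$
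If $TV(u;\rho^2)=\infty$, any approximating sequence will do. Otherwise take the sequence from (F3), and put $g=M^2+1-\rho^2$. As a supremum of continuous linear functionals, $f\mapsto\|\nabla f\|_g$ is lower semicontinuous on $L^1(D)$. Thus
$$\liminf_k\int_Dg|\nabla f_k|\,dx\ge\int_Dg\,d|\nabla u|.$$
Subtracting this from $(M^2+1)\int_D|\nabla f_k|\,dx\to(M^2+1)|\nabla u|(D)$ gives (10).

By (5) and (9), there are $n_1<n_2<\cdots$ such that, for all $n\ge n_k$,
$$\mathsf d_n(f_k,u)\le\|f_k-u\|_{L^1(\nu)}+\tfrac1k,\qquad G_n(f_k)\le\sigma\,TV(f_k;\rho^2)+\tfrac1k.$$
For $n_k\le n<n_{k+1}$, let $u_n$ be the restriction of $f_k$ to the sample. Then (10) gives (b), and Theorem 1 is proved. ∎

## 4. The companion results

This section is not needed for Theorem 1. It recovers the other two headline results of [1], on the same event (2) and under the same hypotheses.

The compactness proof in [1] maps $D$ to a smooth domain, reflects across the boundary, and invokes a compactness argument from [4]. Extension operators are also used in [12, 13]. We keep the standard idea of comparing with a mollification, as in [4]. We average only over directions pointing into $D$, so no extension is needed.

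**Theorem 2** ([1, Theorem 1.2]). *If $\sup_n\big(\|u_n\|_{L^1(\nu_n)}+G_n(u_n)\big)<\infty$, then every subsequence has a further subsequence along which $\mathsf d_n(u_n,u)\to0$ for some $u\in L^1(D)$.*

*Proof.* Put $w_n=u_n\circ T_n$. We first show that $(\rho_nw_n)$ is relatively compact in $L^1(\mathbb R^d)$. By (K1), $\eta$ is bounded below by a positive constant on some ball $B(0,2b)$. So (6) gives, for large $n$,
$$\int_{|h|<b}\int\rho_n(x)\rho_n(x+\varepsilon_nh)\,|w_n(x+\varepsilon_nh)-w_n(x)|\,dx\,dh\le C\varepsilon_n.\tag{11}$$

*Inward directions.* Fix $p\in\overline D$. There are $R,t_0>0$ and a ball $B(h_0,2c)\subset B(0,b)$ such that
$$z+tB(h_0,2c)\subset D\qquad\text{for }z\in D\cap B(p,2R),\ 0<t\le t_0.$$
This is clear if $p\in D$. Near a boundary point, $D$ is in suitable coordinates the region above the graph of a $\Lambda$-Lipschitz function, and we take the ball inside the cone $\{(h',h_d):h_d>\Lambda|h'|\}$.

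Put $U=B(p,R)$ and $B=B(h_0,c)$, and let $n$ be large. Suppose $x\in U$, $\rho_n(x)>0$, $h\in B$ and $\varepsilon_n\le t\le t_0$. Then $z=T_n(x)$ lies in $D\cap B(p,2R)$. Every point of the cube containing $x+th$ is within $2r_n<ct$ of $z+th$, so that cube lies in $D$. By (2),
$$\rho_n(x+th)\ge m/2.\tag{12}$$
Since the $\rho_n$ are uniformly bounded, it follows that
$$\rho_n(x)\le C\rho_n(x+j\varepsilon_nh)\,\rho_n(x+(j+1)\varepsilon_nh)\tag{13}$$
for $x\in U$, $h\in B$ and integers $j\ge0$ with $(j+1)\varepsilon_n\le t_0$.

*Telescoping.* Fix $t\in(0,t_0]$. Put $k_n=\lfloor t/\varepsilon_n\rfloor$ and $t_n=k_n\varepsilon_n$, so that $t/2\le t_n\le t$ for large $n$. Split the increment $t_nh$ into $k_n$ equal steps. Apply (13) and then (11), translated in $x$, to each step:
$$\int_B\int_U\rho_n(x)\,|w_n(x+t_nh)-w_n(x)|\,dx\,dh\le Ck_n\varepsilon_n\le Ct.\tag{14}$$
Here $C$ is independent of $n$ and $t$.

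*Averaging.* Fix a probability density $\zeta\in C_c^\infty(B)$. The functions $\tilde w_n=w_n\mathbf 1_{\{\rho_n\ge m/2\}}$ are bounded in $L^1(\mathbb R^d)$ by (3). Hence, for fixed $t$, the functions
$$g_n(x)=\int\zeta(h)\,\tilde w_n(x+t_nh)\,dh=t_n^{-d}\int\zeta\Big(\frac{y-x}{t_n}\Big)\tilde w_n(y)\,dy$$
are bounded in $C^1$. By the Arzelà–Ascoli theorem and the $L^1$ convergence of $\rho_n$, the sequence $(\rho_ng_n)$ is relatively compact in $L^1(U)$. By (12) and (14),
$$\|\rho_nw_n-\rho_ng_n\|_{L^1(U)}\le Ct$$
for large $n$. As $t$ is arbitrary, $(\rho_nw_n)$ is totally bounded in $L^1(U)$. Finitely many balls $U$ cover $\overline D$, and so they cover the support of $\rho_n$ for large $n$. This proves relative compactness in $L^1(\mathbb R^d)$.

*Conclusion.* Any subsequential limit of $\rho_nw_n$ vanishes almost everywhere outside $D$, so it equals $\rho u$ for some $u\in L^1(D)$. Along that subsequence, for every $f\in C_c^\infty(\mathbb R^d)$,
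$$\|u_n-f\|_{L^1(\nu_n)}=\|\rho_nw_n-\rho_n(f\circ T_n)\|_{L^1}\longrightarrow\|u-f\|_{L^1(\nu)}.$$
By (5), $\limsup\mathsf d_n(u_n,u)\le2\|u-f\|_{L^1(\nu)}$, which can be made arbitrarily small. ∎

**Corollary 3** ([1, Corollary 1.3]). *If $u=\mathbf 1_E$, the functions in Theorem 1(b) can be chosen to be indicator functions. Thus the graph perimeters Γ-converge to $\sigma$ times the weighted perimeter.*

*Proof.* We use the thresholding argument of [1], credited there to Chambolle, Giacomini and Lussardi. Take $u_n$ from Theorem 1(b), and put $\tau_n=\mathsf d_n(u_n,u)^{1/2}+1/n$. Since
$$G_n(u_n)=\int_{\mathbb R}G_n(\mathbf 1_{\{u_n>s\}})\,ds,$$
for large $n$ there is $s_n\in[\tau_n,1-\tau_n]$ such that $v_n=\mathbf 1_{\{u_n>s_n\}}$ satisfies $G_n(v_n)\le G_n(u_n)/(1-2\tau_n)$. Also $|v_n(x)-u(y)|\le|u_n(x)-u(y)|/\tau_n$ for all $x,y$. Hence $\mathsf d_n(v_n,u)\le\mathsf d_n(u_n,u)/\tau_n\to0$. ∎

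**Remark.** Section 3 uses randomness only to obtain (2). It therefore applies to any point sets satisfying (2) at a scale $r_n=o(\varepsilon_n)$. It uses monotonicity of the kernel only for almost-everywhere continuity and for domination. Theorem 1 thus holds, with the same proof, for every nonnegative radial Borel kernel that is continuous almost everywhere, is not almost everywhere zero, and lies below a kernel satisfying (K2) and (K3). The indicator of an annulus is an example.

## References

[1] N. García Trillos and D. Slepčev, *Continuum limit of total variation on point clouds*, Arch. Ration. Mech. Anal. 220 (2016). arXiv:1403.6355.

[2] N. García Trillos and D. Slepčev, *On the rate of convergence of empirical measures in ∞-transportation distance*, Canad. J. Math. 67 (2015).

[3] A. C. Ponce, *A new approach to Sobolev spaces and connections to Γ-convergence*, Calc. Var. Partial Differential Equations 19 (2004).

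[4] G. Alberti and G. Bellettini, *A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies*, European J. Appl. Math. 9 (1998).

[5] T. Müller and M. D. Penrose, *Optimal Cheeger cuts and bisections of random geometric graphs*, Ann. Appl. Probab. 30 (2020). arXiv:1805.08669.

[6] M. Caroccia, A. Chambolle and D. Slepčev, *Mumford–Shah functionals on graphs and their asymptotics*, Nonlinearity 33 (2020). arXiv:1906.09521.

[7] N. García Trillos, R. Murray and M. Thorpe, *From graph cuts to isoperimetric inequalities: convergence rates of Cheeger cuts on data clouds*, arXiv:2004.09304.

[8] S. Almi, A. Kubin and E. Tasso, *Approximation of symmetric total variation on point clouds*, arXiv:2603.28172.

[9] M. Gobbino, *Finite difference approximation of the Mumford–Shah functional*, Comm. Pure Appl. Math. 51 (1998).

[10] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.

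[11] L. C. Evans and R. F. Gariepy, *Measure Theory and Fine Properties of Functions*, CRC Press, 1992.

[12] R. Alicandro, N. Ansini, A. Braides, A. Piatnitski and A. Tribuzio, *A variational theory of convolution-type functionals*, arXiv:2007.03993.

[13] S. Mercer and Y. van Gennip, *Uniform Sobolev inequalities on geometric graphs*, arXiv:2607.16948.
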